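\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\smallbreak\noindent{\bf Proof.~}}
              {\unskip\nobreak\hfill$\square$\par\medbreak}
\newenvironment{proofof}[1]{\medbreak\noindent{\bf Proof of~#1.~}}
              {\unskip\nobreak\hfill$\square$\par\medbreak}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\title{On the freeness of the group defined\\ by the Aleshin automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of M.~Vorobets and
Y.~Vorobets that the three states of the Aleshin automaton freely generate a
free group.  The main step is reduced to the fact that any two $2$-element
subsets of a $3$-element set intersect.
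\end{abstract}

\section{Introduction}\label{intro}

Each state of an invertible Mealy automaton over an alphabet $X$ acts as an
automorphism of the rooted tree $X^*$ of finite words, and together the states
generate a group (see \cite{GNS}, \cite{N}).  The Aleshin automaton $A$ has
alphabet $X=\{0,1\}$ and states $a,b,c$.  The corresponding automorphisms fix
the empty word and satisfy, for all $w\in X^*$,
\begin{equation}\label{def}
\begin{array}{lll}
A_a(0w)=1A_c(w),\quad & A_b(0w)=1A_b(w),\quad & A_c(0w)=0A_a(w),\\
A_a(1w)=0A_b(w), & A_b(1w)=0A_c(w), & A_c(1w)=1A_a(w).
\end{array}
\end{equation}

This automaton comes from Aleshin's attempt \cite{A} to construct a free group
of finite automaton transformations.  The first automata proved to define
non-Abelian free groups were the larger ones of Glasner and Mozes \cite{GM}.
The following statement, conjectured by Brunner and Sidki (see \cite{S}), was
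then established by M.~Vorobets and Y.~Vorobets \cite{VV1}.

\begin{theorem}\label{main}
The automorphisms $A_a$, $A_b$, $A_c$ freely generate a free group of
rank~$3$.
\end{theorem}

The difficulty in \cite{VV1} lies in showing that the group of the dual
automaton is transitive on reduced words with a prescribed sequence of
exponents.  The generalizations in \cite{VV2} and \cite{SVV} build on this
result, and the method is surveyed in \cite[Section~2.8]{BS}.  The proof of
transitivity in \cite{VV1} is an induction with three cases, depending on the
first two and the last two exponents.  It uses four auxiliary classes of words
and two families of test words.  The hardest case takes nine test words and
splits further according to how certain conjugates of involutions act on them.

We replace that argument by an induction with one test word and no division
into cases by exponents.  A two-coloring of letters produces the test word by
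parity.  The test word shows that \emph{every} orbit contains two of the three
possible continuations of one fixed word, so there is no room for a second
orbit.  The coloring also makes the left-right symmetry of the problem evident,
and no general theory of automata is needed.

The frame around this step is due to \cite{VV1}, which took the use of dual
automata from \cite{GM}.  Specifically, we take from \cite{VV1} the maps $E_x$
and the identities of Section~\ref{aleshin}, the statement of
Proposition~\ref{trans}, the use of reversal and of words in which $a$ and
$b^{-1}$ alternate, and the deduction of the theorem from transitivity.  All of
this is proved below.  Counting the continuations of a word within an orbit is
a familiar tool for reversible automata; see, for example, \cite{KPS}.

Section~\ref{words} fixes notation.  Section~\ref{aleshin} describes a group $H$
that permutes the relations between $A_a$, $A_b$, $A_c$.  Section~\ref{orbits}
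determines its orbits on reduced words and concludes the proof.

\section{Words and relations}\label{words}

Let $Q_\pm=\{a,b,c,a^{-1},b^{-1},c^{-1}\}$.  The first three letters have
\emph{sign} $+$ and the last three have sign $-$.  Words over $Q_\pm$ are
written with Greek letters and are concatenated without cancellation.  A word is
\emph{reduced} if no two adjacent letters are mutually inverse.  The
\emph{pattern} of a word is the sequence of signs of its letters, and $W_v$
denotes the set of reduced words with pattern $v$.  The word $\xi$ read
backwards, with signs unchanged, is denoted by $\rev\xi$.

Put $A_{q^{-1}}=A_q^{-1}$, and $A_\xi=A_{q_n}\cdots A_{q_1}$ for
$\xi=q_1\dots q_n$, so that the first letter acts first.  We call $\xi$ a
\emph{relation} if $A_\xi$ is the identity.  Theorem~\ref{main} says that no
nonempty reduced word is a relation.

By \eqref{def}, for $q\in Q_\pm$, $x\in X$ and $w\in X^*$ we have
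\begin{equation}\label{step}
A_q(xw)=A_q(x)A_{\phi(q,x)}(w),
\end{equation}
where $\phi$ is given by the table
$$
\begin{array}{c|cccccc}
q & a & b & c & a^{-1} & b^{-1} & c^{-1}\\ \hline
\phi(q,0) & c & b & a & b^{-1} & c^{-1} & a^{-1}\\
\phi(q,1) & b & c & a & c^{-1} & b^{-1} & a^{-1}
\end{array}
$$
We call the letters $a^{\pm1},b^{\pm1}$ \emph{active} and the letters
$c^{\pm1}$ \emph{passive}.  Thus $A_q$ exchanges the one-letter words $0$ and
$1$ if $q$ is active, and fixes them if $q$ is passive.

\section{Symmetries of the Aleshin automaton}\label{aleshin}

Give each active letter of a word a \emph{color}, $0$ or $1$, as follows.  The
first active letter gets color $1$ if its sign is $+$, and color $0$ otherwise.
The remaining colors are determined by the rule
\begin{itemize}
\item[($*$)] two successive active letters (ignoring passive letters between
them) have the same color if and only if their signs are opposite.
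\end{itemize}
Explicitly, an active letter preceded by $k$ active letters has color
$k+1\bmod 2$ if its sign is $+$, and $k\bmod 2$ if its sign is $-$.  In
particular, writing an active letter in front of a word changes all the old
colors, while writing a passive letter there changes none.

For $x\in\{0,1\}$, let $E_x$ be the map on words that makes the exchanges
$a\leftrightarrow b$, $a^{-1}\leftrightarrow b^{-1}$ in the letters of color
$x$ and leaves the other letters alone.  For instance, the active letters of
$\xi=acb^{-1}aa$ have colors $1,1,1,0$, so $E_0(\xi)=acb^{-1}ab$.  For a
permutation $\tau$ of $\{a,b,c\}$, let $\pi_\tau$ be the map on words that
replaces each letter $q^{\pm1}$ by $\tau(q)^{\pm1}$.  The maps $E_x$ do not
change colors, whence
$$
E_0^2=E_1^2=1,\qquad E_0E_1=\pi_{(ab)}.
$$
Let $H$ be the group generated by $E_0$, $E_1$ and all the $\pi_\tau$.

\begin{proposition}\label{rel}
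Every element of $H$ takes relations to relations.
\end{proposition}

\begin{proof}
Put $D_x=\pi_{(ac)}E_x$; these are the two maps defined by the dual automaton.
On one-letter words $E_0$ is the transposition $(a^{-1}\,b^{-1})$ and $E_1$ is
the transposition $(a\,b)$, so the table gives $D_x(q)=\phi(q,x)$.  The effect
of a first letter on the later colors gives $D_x(q\xi)=D_x(q)D_y(\xi)$, where
$y=A_q(x)$.  Hence \eqref{step} yields, by induction on the length of $\xi$,
$$
A_\xi(xw)=A_\xi(x)A_{D_x(\xi)}(w).
$$
So if $\xi$ is a relation, then $D_x(\xi)$ is one too.  Being injective, $D_0$
and $D_1$ permute the finite set of relations of any given length.  The same is
then true of
$$
D_0^{-1}D_1=\pi_{(ab)}\quad\mbox{and}\quad
D_0D_1^{-1}=\pi_{(ac)}\pi_{(ab)}\pi_{(ac)}=\pi_{(bc)},
$$
hence of every $\pi_\tau$, and hence of $E_x=\pi_{(ac)}D_x$.
\end{proof}

\section{Colors and orbits}\label{orbits}

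Theorem~\ref{main} will follow from Proposition~\ref{rel} and the next
statement.

\begin{proposition}\label{trans}
For every pattern $v$, the set $W_v$ is a single orbit of $H$.
\end{proposition}

Its proof uses two lemmas.  The first records properties of $H$ that can be read
off the coloring, and the second supplies the test word.

\begin{lemma}\label{basic}
(i) Every $h\in H$ permutes each set $W_v$, and takes words beginning with
$\xi$ to words beginning with $h(\xi)$.

(ii) If $\xi$ and $\eta$ lie in one orbit of $H$, then so do $\rev\xi$ and
$\rev\eta$.
\end{lemma}

\begin{proof}
Both statements can be checked one generator at a time, and the maps $\pi_\tau$
present no difficulty.  The map $E_x$ preserves patterns, and it respects
beginnings because the color of a letter does not depend on later letters.  The
two letters of a subword $qq^{-1}$ are both passive or have the same color, so
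$E_x$ takes non-reduced words to non-reduced words.  Being an involution, it
also takes reduced words to reduced words.  This proves (i).

The rule ($*$) reads the same in both directions, so reversing a word either
keeps all colors or changes all of them.  Hence $\rev{E_x(\xi)}$ equals
$E_0(\rev\xi)$ or $E_1(\rev\xi)$, which proves (ii).
\end{proof}

Call an active letter of a word \emph{solitary} if no other position of the word
has its color.  In that case one of $E_0$, $E_1$ changes this letter and nothing
else.

\begin{lemma}\label{test}
If $v$ has length at least $3$, then $W_v$ contains a word whose first and last
letters are both active, at least one of them being solitary.
\end{lemma}

\begin{proof}
Delete the first and last signs of $v$, and divide the rest into maximal runs of
equal signs.  Write $a$ at the end of each run of pluses, $b^{-1}$ at the end of
each run of minuses, and the passive letter of the required sign everywhere
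else.  Call this word $\eta_1$.  Let $\eta_2$ be obtained from $\eta_1$ by
replacing its last letter with the passive letter of the same sign.  Both words
are reduced, since $a^{-1}$ and $b$ do not occur and no passive letter is
followed by a letter of the opposite sign.  In both, the signs of the active
letters alternate.

Extend $\eta_i$ to a word $p_i\eta_iq_i\in W_v$ with $p_i$ and $q_i$ active.
This is possible because there are two active letters of each sign, and at most
one of them cancels with a given neighbor.  The numbers of active letters in
$\eta_1$ and $\eta_2$ differ by one, so for one value of $i$ the letters $p_i$
and $q_i$ have different colors.  By ($*$), at most one color occurs between
them.  Hence $p_i$ or $q_i$ is solitary.
\end{proof}

\begin{proofof}{Proposition \ref{trans}}
We use induction on the length $n$ of $v$.  For $n\le1$ the maps $\pi_\tau$
suffice.  For $n=2$ they take any reduced word to a word $a^eb^f$ or $a^ea^e$,
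where $e,f=\pm1$.  The last letter of $a^ea^e$ is solitary, so this word lies in
the orbit of $a^eb^e$.

Let $n\ge3$.  By Lemma~\ref{basic}(ii), we are free to reverse $v$.  So by
Lemma~\ref{test} we may assume that $W_v$ contains a word $p\eta q$ in which the
first letter $p$ is active and the last letter $q$ is solitary.  We claim that
\emph{every orbit $C\subset W_v$ contains two words beginning with $p\eta$.}

First, $C$ contains a word of the form $p'\eta q$, where $p'$ is a letter.
Indeed, take any $\xi\in C$.  By induction, some element of $H$ takes the first
$n-1$ letters of $\rev\xi$ to $\rev{\eta q}$.  It takes $\rev\xi$ itself to a
word $\rev{\eta q}\,p'$, and then $p'\eta q\in C$ by Lemma~\ref{basic}(ii).

The last letter is still solitary in $p'\eta q$.  For if $p'$ is active, the
colors are the same as in $p\eta q$; and if $p'$ is passive, it has no color and
all the other colors are changed.  Applying $E_0$ or $E_1$, we find that $C$
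contains two words beginning with $p'\eta$.  By induction again, some $h\in H$
takes $p'\eta$ to $p\eta$.  The images of our two words under $h$ are distinct,
lie in $C$, and begin with $p\eta$.  This proves the claim.

At most three words of $W_v$ begin with $p\eta$.  Therefore any two orbits in
$W_v$ intersect, and so they coincide.
\end{proofof}

\begin{proofof}{Theorem \ref{main}}
Suppose that a nonempty reduced word with pattern $v$ is a relation.  By
Propositions~\ref{rel} and~\ref{trans}, every word in $W_v$ is a relation.  One
word in $W_v$ is obtained by writing $a$ for each plus and $b^{-1}$ for each
minus.  Another is obtained from it by replacing the first letter with the
passive letter of the same sign.  One of these two words has an odd number of
active letters, so its automorphism exchanges $0$ and $1$.  This is a
contradiction.
\end{proofof}

\end{document}
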